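# Minimization modulo alternating simulation in output-sensitive time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gleizer, Madnani and Mazo compute the smallest transition system $\mathcal T_{\min}$ that is alternating-simulation equivalent to a given system $\mathcal T$ in time $O(|\mathcal T|^2)$. We give a deterministic algorithm that runs in time $O(|\mathcal T|\cdot|\mathcal T_{\min}|)$. It does not need to compute the simulation preorder or the quotient of the input. The result is also new for ordinary simulation on Kripke structures. There, our refined bound is never worse than the best previous bound, and it can be linear when that bound is quadratic.

## 1. Introduction

A *transition system* $\mathcal T=(Q,Q_0,U,\delta,o)$ has a finite set of states $Q$, initial states $Q_0$, actions $U$, transitions $\delta\subseteq Q\times U\times Q$, and an output map $o$ on states. Its size is $|\mathcal T|=1+|Q|+|\delta|$. An action $u$ is *enabled* at $q$ if the set $\mathrm{Post}(q,u)$ of $u$-successors is nonempty.

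We use alternating simulation [1] in the form of [11]. Thus $\mathcal T\preceq\mathcal T'$ if some relation $R\subseteq Q\times Q'$ satisfies:

- (i) Every initial state of $\mathcal T'$ is related to an initial state of $\mathcal T$.
- (ii) Related states have equal outputs.
- (iii) If $qRq'$ and $u$ is enabled at $q$, then there is a $u'$ enabled at $q'$ such that every state in $\mathrm{Post}(q',u')$ is related to a state in $\mathrm{Post}(q,u)$.

Two systems are *equivalent* if $\preceq$ holds in both directions.

### Previous results

The main theorem of Gleizer, Madnani and Mazo [11] says that every system has a smallest equivalent system $\mathcal T_{\min}$, unique up to renaming the states and the actions at each state. They compute it in time $O(|\mathcal T|^2)$. Their first step computes the whole alternating simulation preorder with the algorithm of Chatterjee, Chaubal and Kamath [6]. We know of no later improvement.

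For ordinary simulation on Kripke structures, existence and uniqueness of the minimum are due to Bustan and Grumberg [4]. The fastest known route again goes through the whole preorder. For a structure with $n$ states, size $m$ and $p$ equivalence classes, the preorder can be computed in time $O(nm)$ [3, 13]. Ranzato and Tapparo [16] improved this to $O(pm)$, and Cécé [5] matched that time with less space.

Ganty, Manini and Ranzato [10] avoid work on unreachable classes, as Lee and Yannakakis [14] did for bisimulation. Recently, Costa Martins and Willemse [8] showed that minimization is NP-complete for weak simulation equivalence.

The minimal system can be far smaller than even the reachable quotient, because it also omits everything that is reached only through dominated choices. The time bounds above do not benefit from this.

### New results

Represent $\mathcal T$ as a graph with a root, a vertex for each state, and a vertex for each enabled state–action pair. We use the following parameters, defined formally in Section 2.

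| Parameter | Meaning |
|---|---|
| $n$ | number of input vertices |
| $m$ | number of input vertices plus edges |
| $p$ | number of equivalence classes of input vertices |
| $k,\ e$ | numbers of vertices and edges of the *minimized* graph |

**Theorem 1.** A deterministic algorithm computes $\mathcal T_{\min}$ in time
$$O(mk+pe)\ \subseteq\ O\big(|\mathcal T|\cdot|\mathcal T_{\min}|\big)$$
and space $O(m+nk)$. It needs no advance knowledge of $p$, $k$ or $e$. It also outputs the largest alternating simulation relations between $\mathcal T$ and $\mathcal T_{\min}$, in both directions.

The same bound $O(mk+pe)$ holds for Kripke structures under ordinary simulation. Since $k\le p$ and $e\le m$, it is always $O(pm)$. Section 6 derives faster algorithms for comparing two systems and for computing the whole alternating simulation preorder.

**Example.** Take states $c_0,\dots,c_N,z$, with $z$ initial. State $c_0$ has one output and all other states share a second. Give each of the following edges its own action:
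$$c_0\to c_0,\qquad c_j\to c_{j-1},c_0\quad(j\ge1),\qquad z\to z,c_N,c_0.$$
All states are reachable and pairwise inequivalent, and $c_1<\dots<c_N<z$. The preorder therefore has $\Theta(N^2)$ pairs, even on the quotient. The minimal system has two states, so our algorithm takes time $O(N)$.

Our bound remains quadratic when the minimized graph is as large as a sparse input, and we do not claim optimality. The quadratic lower bound of Groote and Martens [12] assumes the Strong Exponential Time Hypothesis, whose refutation was announced in October 2026 (see [7]). Nothing here depends on that hypothesis.

### Method and credit

We cannot tell which successors are undominated without knowing the preorder. So we do not choose representatives for the vertices of the minimized graph. Instead, we keep a tree of disjoint *candidate sets*, each guaranteed to contain a representative. When a candidate set is cut in two, we identify a side that keeps the guarantee by pulling the cut back to the root. Approximate up-sets and down-sets are maintained only for these at most $k$ candidate sets.

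Several standard ideas are used. Successor counters come from [13, 15], and storing the approximations blockwise follows [16]. Growing a hypothesis whose nodes are provably distinct in the target is in the spirit of Angluin [2]. Running two searches in lockstep is a device of Even and Shiloach [9].

We work on a word RAM with adjacency lists. Labels and action names are polynomially bounded integers, so they can be grouped in linear time.

## 2. Signed graphs and their cores

A *signed graph* is a finite directed graph $G=(V,E)$ with a root $r$ and a label on each vertex. Each label has a sign, $+$ or $-$, which its vertices inherit. Let $V_t$ be the set of vertices of sign $t$, and let $N(x)$ be the set of successors of $x$.

For a relation $R$, write $R_+=R$ and $R_-=R^{-1}$. Call $R$ a *simulation* if related vertices have equal labels and, for both signs $t$,
$$x\in V_t,\quad x\,R_t\,y,\quad x'\in N(x)\quad\Longrightarrow\quad x'\,R_t\,y'\ \text{ for some }y'\in N(y).\tag{1}$$

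The identity is a simulation, and simulations are closed under union and composition. Hence there is a largest simulation $\le$, and it is a preorder. Write $\equiv$ for its equivalence and $[x]$ for the class of $x$. Thus $\le_+$ is $\le$ and $\le_-$ is $\ge$. Vertices of different graphs are compared in the disjoint union. If all signs are $+$, this is ordinary simulation.

A successor of $x\in V_t$ is *best* if it is $\le_t$-maximal in $N(x)$. Let $\mathrm{Best}(x)$ be the set of classes of best successors of $x$. Then
$$x\equiv y\quad\Longrightarrow\quad \mathrm{Best}(x)=\mathrm{Best}(y).\tag{2}$$
Indeed, let $x'$ be a best successor of $x$. By (1), there are a best successor $y'$ of $y$ and a successor $x''$ of $x$ with $x'\le_t y'\le_t x''$. Maximality of $x'$ gives $x'\equiv y'$. The other inclusion is symmetric.

Draw an edge from each class $[x]$ to every class in $\mathrm{Best}(x)$. The *core* $K$ of $G$ is the part of this graph reachable from $[r]$, rooted at $[r]$. By (2), applied in a disjoint union, graphs with equivalent roots have isomorphic cores.

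Every vertex $c$ of $K$ is equivalent to its members. To see this, fix $y\in c$ and put $c\,R_s\,x$ whenever $y\le_s x$, for both signs $s$. Let $t$ be the sign of $c$.

- If $y\le_t x$, then (1) matches every best successor of $y$ with a successor of $x$.
- If $x\le_t y$, then (1) matches every successor of $x$ with a successor of $y$, which may be taken to be best.

So $R$ is a simulation, as required.

Let $n=|V|$ and $m=|V|+|E|$. Let $p$ be the number of classes of $G$, and let $k$ and $e$ be the numbers of vertices and edges of $K$.

**Theorem 2.** The core of a signed graph can be computed deterministically in time $O(mk+pe)$ and space $O(m+nk)$. Within the same bounds one obtains $\{x\in V:c\le x\}$ and $\{x\in V:x\le c\}$ for every core vertex $c$.

When all signs are $+$, the core is the minimal Kripke structure of [4]. Several initial states are handled by adding a root. Sections 3 and 4 prove Theorem 2.

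## 3. The algorithm

### 3.1 Pulling back a cut

For $A\subseteq V$, define
$$\Diamond A=\{x:N(x)\cap A\ne\emptyset\},\qquad \Box A=\{x:N(x)\subseteq A\},$$
$$N(A)=\bigcup_{x\in A}N(x),\qquad \mathrm{vol}(A)=\sum_{y\in A}\big(1+\mathrm{indeg}(y)\big).$$
In particular, $\mathrm{vol}(V)=m$.

A subset $A'\subseteq A$ is *$t$-closed in $A$* if $x\in A'$, $y\in A$ and $x\le_t y$ imply $y\in A'$. We omit "in $A$" when $A=V$. This notion is transitive, and $A'$ is $t$-closed in $A$ exactly when $A\setminus A'$ is $(-t)$-closed in $A$.

A *cut* of $A$ is a partition $(A^+,A^-)$, possibly with an empty side, in which each $A^s$ is $s$-closed in $A$. A cut restricts to a cut of every subset.

The following fact is immediate from (1).

> **(F)** If $C\subseteq V_t$ and $A\cap N(C)$ is $t$-closed in $N(C)$, then $C\cap\Diamond A$ is $t$-closed in $C$.

In particular, if $A$ is $t$-closed, so is $V_t\cap\Diamond A$. By complementation, if $W$ is $(-t)$-closed, so is $V_t\cap\Box W$.

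For $C\subseteq V_t$, write $C\rhd A$ if
$$C\subseteq\Diamond A\quad\text{and}\quad A\cap N(C)\text{ is $t$-closed in }N(C).$$

**Lemma 3.** Suppose $C\subseteq V_t$ and $C\rhd A$.

- (a) $C'\rhd A$ for every $C'\subseteq C$.
- (b) Every $x\in C$ has a best successor in $A$.
- (c) Given a cut $(A^+,A^-)$ of $A$, define its *pullback* to $C$ by $C^t=C\cap\Diamond A^t$ and $C^{-t}=C\setminus C^t$. The pullback is a cut of $C$, and $C^s\rhd A^s$ for both signs $s$.

*Proof.* Part (a) follows by restriction. For (b), take a successor of $x$ in $A$ and a best successor $\le_t$-above it. The latter lies in $A$ by closedness.

For (c), transitivity shows that $A^t\cap N(C)$ is $t$-closed in $N(C)$. This gives $C^t\rhd A^t$, and by (F) the pullback is a cut. Vertices of $C^{-t}$ have no successor in $A^t$, so
$$A^{-t}\cap N(C^{-t})=A\cap N(C^{-t}).$$
Hence $C^{-t}\rhd A^{-t}$ follows from (a). ∎

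### 3.2 State and invariants

The algorithm maintains an ordered partition $\pi$ of $V$ into *blocks*, and a directed graph $H$ without parallel arcs. We say *nodes* and *arcs* for $H$, and *vertices* and *edges* for $G$.

One node $\rho$ is the root. Every other node $g$ has a fixed, older *parent* $\mathrm{par}(g)$. Parent pointers are separate from arcs.

Each node $h$ carries seven subsets of $V$:

- a block $B_h$, which it *occupies*, and a *candidate set* $C_h$;
- sets $S_h^+$ and $S_h^-$, which will become the up-set and down-set of $h$;
- auxiliary sets $P_h^+$, $P_h^-$ and $W_h$.

The label and sign of $h$ are those of its block. Let $L_h$ be the set of all vertices with that label. The following invariants hold for every node $h$, with sign $t$, and both signs $s$.

- **(I1)** Each block has a single label. If $x\le y$, the block of $x$ does not come after the block of $y$.
- **(I2)** Different nodes occupy different blocks, and $\emptyset\ne C_h\subseteq B_h$. Moreover, $C_\rho=\{r\}$, and $C_{\mathrm{par}(g)}\rhd C_g$ for every $g\ne\rho$.
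- **(I3)** $C_h\rhd B_g$ for every arc $h\to g$.
- **(I4)** $S_h^s$ and $P_h^s$ are $s$-closed, and $W_h$ is $(-t)$-closed. All these sets are unions of blocks.
- **(I5)** $B_h\subseteq S_h^s\subseteq L_h$, $\ V_s\cap\Diamond S_h^s\subseteq P_h^s\subseteq V_s$, and $N(C_h)\subseteq W_h$.

A *fresh* node starts with $S_h^s=L_h$, $P_h^s=V_s$, $W_h=V$, and no outgoing arcs. Initially, $\pi$ is the partition by labels, in any order. The only node is a fresh node $\rho$ that occupies the block of $r$ and has $C_\rho=\{r\}$. All invariants hold.

By (I1), blocks are unions of classes, so $|\pi|\le p$. The next lemma is the source of output sensitivity.

**Lemma 4.** Under (I1)–(I3), there are vertices $x_h\in C_h$ such that $h\mapsto[x_h]$ is an injective homomorphism from $H$ to $K$ that sends $\rho$ to $[r]$. In particular, $H$ has at most $k$ nodes and $e$ arcs.

*Proof.* Put $x_\rho=r$. Going down the parent tree, use Lemma 3(b) to choose a best successor $x_g\in C_g$ of $x_{\mathrm{par}(g)}$. Every $[x_g]$ is then a vertex of $K$. These vertices are distinct because the blocks $B_g$ are distinct unions of classes. So $H$ has at most $k$ nodes.

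For each arc $h\to g$, Lemma 3(b) gives a best successor of $x_h$ in $B_g$. Thus $K$ has an edge from $[x_h]$ to a class contained in $B_g$. Here and below, "homomorphism" is meant in this blockwise sense: the head of the edge lies in the same block as $[x_g]$. Different arcs give different edges of $K$, so $H$ has at most $e$ arcs. ∎

The vertices $x_h$ are used only in the analysis.

### 3.3 Two subroutines

**Ask$(h,\text{a cut of }C_h)$.**

1. Pull the cut back to the candidate set of the parent of $h$, then to that of its parent, and so on up to $\rho$.
2. Let $\sigma$ be the sign with $r\in C_\rho^\sigma$.
3. Replace $C_f$ by $C_f^\sigma$ for every node $f$ on this path, including $h$. Return $\sigma$.

By Lemma 3(c), $C_{\mathrm{par}(f)}^\sigma\rhd C_f^\sigma$ along the path. Since $C_\rho^\sigma$ is nonempty, all these sets are nonempty. For a node off the path, the parent condition survives by Lemma 3(a).

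Hence Ask preserves (I2). It changes only candidate sets, and only by shrinking them. So it preserves every statement $C_f\rhd A$ with $A$ fixed, and all the other invariants.

**Split$(B,\text{a cut of the block }B\text{ with both sides nonempty})$.**

1. Replace $B$ in $\pi$ by $B^-,B^+$, in that order. If $B$ was unoccupied, stop.
2. Let $g$ be its occupant. Call Ask on $g$ with the cut restricted to $C_g$, and let $\sigma$ be the answer. Set $B_g:=B^\sigma$.
3. Process the arcs $h\to g$ one at a time. Call Ask on $h$ with the pullback of $(B^+,B^-)$ to the current $C_h$. If the answer is $-\sigma$, redirect the arc to a *clone* $g'$ of $g$.

There is at most one clone per call. It is created at the first redirection, and its parent is the tail of that arc. It has $B_{g'}=C_{g'}=B^{-\sigma}$, copies of $S_g^\pm$ and $P_g^\pm$, $W_{g'}=V$, and no outgoing arcs.

Split preserves the invariants. Step 1 preserves (I1) because the two sides form a cut. Until an arc $h\to g$ is processed, $C_h\rhd B$ still holds, so the pullback is a cut. If the answer for this arc is $\tau$, Lemma 3(c) gives $C_h\rhd B^\tau$. This is (I3) for the resulting arc. It is also the parent condition for a clone created at that moment. The clone satisfies (I4) and (I5) because $g$ did before the split and $W_{g'}=V$.

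### 3.4 The main loop

The algorithm enforces four constraints for every node $h$, with sign $t$:

$$\begin{aligned}
&\text{(A)}\quad P_h^s\subseteq\Diamond S_h^s\quad\text{for both signs }s,\\
&\text{(B)}\quad S_h^t\subseteq\textstyle\bigcap_{h\to g}P_g^t,\\
&\text{(C)}\quad S_h^{-t}\subseteq\Box W_h,\\
&\text{(D)}\quad W_h\subseteq\textstyle\bigcup_{h\to g}S_g^{-t}.
\end{aligned}$$

An empty intersection is $V$. While some constraint is violated, the algorithm picks any violated constraint and repairs it as follows. When none is violated, it outputs $H$.

**Repairing (A), (B) or (C).** Let $J$ be the intersection of the two sides of the constraint. Split every block that meets both $J$ and its complement, along $J$. Then replace the set on the left side by $J$.

By (I4), (I5) and (F), the set $J$ is closed in the same direction as the set it replaces. So all splits are along cuts, and (I4) is preserved. For (B), $J$ is already a union of blocks, and no split occurs.

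It remains to check (I5). For (A), the new set is exactly $V_s\cap\Diamond S_h^s$. For (B), every arc $h\to g$ satisfies
$$C_h\subseteq V_t\cap\Diamond B_g\subseteq V_t\cap\Diamond S_g^t\subseteq P_g^t.$$
For (C), we have $C_h\subseteq\Box W_h$. In the last two cases, therefore, $J$ contains the nonempty set $C_h$. After the splits, $J$ is a union of blocks, so it contains $B_h$.

**Repairing (D).** Let
$$Z=W_h\setminus\bigcup_{h\to g}S_g^{-t}.$$
This is a union of blocks, and it is $t$-closed in $W_h$.

Let $A\subseteq Z$ be a union of blocks that is $t$-closed in $Z$, and hence in $W_h$. Since $N(C_h)\subseteq W_h$, fact (F) shows that $C_h^t=C_h\cap\Diamond A$ and its complement form a cut of $C_h$. To *probe* $A$, call Ask on $h$ with this cut. There are two outcomes.

- The answer is $t$, a *hit*. Then $C_h\rhd A$.
- The answer is $-t$, a *miss*. Then $N(C_h)\cap A=\emptyset$. Delete $A$ from $W_h$, and thus from $Z$. This preserves (I4) and (I5).

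The repair has two steps. The first serves only to avoid walking through $\pi$ when $Z$ is small.

1. If $\mathrm{vol}(Z)\le|\pi|$, probe $Z$. If this misses, the repair is finished.
2. Walk through $\pi$, backwards if $t=+$ and forwards if $t=-$. Probe each block contained in $Z$, stopping at the first hit. If block $B$ is hit, add an arc from $h$ to the occupant of $B$. If $B$ is unoccupied, first create a fresh node $g$ with $B_g=C_g=B$ and parent $h$.

Each block probed in step 2 is the last block (for $t=+$) or the first block (for $t=-$) of the current $Z$. By (I1), it is $t$-closed in $Z$, so the probe is legitimate. A hit gives $C_h\rhd B$, as required for the new arc and for the parent pointer of a fresh node. The arc is not a duplicate, because each existing arc $h\to g$ has $B_g\subseteq S_g^{-t}$, which is disjoint from $Z$. Thus all invariants are preserved.

If step 1 hits, then step 2 also hits. Otherwise, we would end with both $\emptyset\ne C_h\subseteq\Diamond Z$ and $N(C_h)\cap Z=\emptyset$ for the original $Z$. In every case, the repair either adds an arc or deletes all of $Z$ from $W_h$.

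### 3.5 Correctness

**Lemma 5.** The algorithm terminates. At termination, every $B_h$ is a single class, $h\mapsto B_h$ is an isomorphism from $H$ to $K$, and $S_h^s=\{x\in V:h\le_s x\}$.

*Proof.* Nodes and arcs are never deleted, and the sets of a node never grow. Each repair adds an arc or strictly shrinks a set. Lemma 4 therefore gives termination.

At termination, define a relation between nodes and vertices by
$$h\,R_s\,x\iff x\in S_h^s.$$
Related elements have equal labels. Let $h$ have sign $t$.

- If $x\in S_h^t$ and $h\to g$, then (B) and (A) give a successor of $x$ in $S_g^t$.
- If $x\in S_h^{-t}$ and $x'\in N(x)$, then (C) and (D) give an arc $h\to g$ with $x'\in S_g^{-t}$.

These are the two instances of (1), so $R$ is a simulation.

Since $B_h\subseteq S_h^+\cap S_h^-$, every vertex of $B_h$ is equivalent to $h$. Thus $B_h$ is a single class. The set $S_h^s$ is contained in $\{x:h\le_s x\}$. It is also $s$-closed and contains $B_h$, so the two sets are equal.

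Now $B_h=[x_h]$ for every $h$. By Lemma 4, the map $h\mapsto B_h$ is injective, sends $\rho$ to $[r]$, and sends arcs to edges of $K$.

Conversely, $h\equiv x_h$. By (2), every best successor of $x_h$ is equivalent to some $g$ with $h\to g$, and hence lies in $B_g$. So every edge of $K$ leaving the image is the image of an arc. All of $K$ is reachable from $[r]$, so the map is an isomorphism. ∎

## 4. Running time

Over the whole run there are at most $k$ nodes, at most $e$ arc insertions, and fewer than $p$ splits. A redirected arc keeps its identity.

Each node has seven sets, which only shrink. The total volume deleted from them is therefore at most $7mk$. We charge work to these deletions at a constant rate per unit of volume. Each deletion will be charged only a constant number of times.

### 4.1 Finding violated constraints

The partition is a doubly linked list of blocks, and each block is a doubly linked list of vertices. Every vertex points to its block, and every occupied block points to its occupant. Given one side of a cut as a list, we can split a block in time proportional to that list.

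**Vertex data.** For each node $h$, keep:

- membership bits for its seven sets, and a doubly linked list of $C_h$;
- the counters $|N(x)\cap A|$ for all $x\in V$ and all $A\in\{B_h,C_h,S_h^+,S_h^-,W_h\}$;
- doubly linked lists of the vertices violating (A) and (C).

Initialization takes time $O(m)$ per node. Deleting a vertex $y$ from a set takes time $O(1+\mathrm{indeg}(y))$. This includes updating the violation lists, since each violation is determined by one bit and one counter. The total is $O(mk)$.

**Block data.** For each node $h$ of sign $t$ and each block $B$, keep the two numbers
$$\#\{h\to g:B\not\subseteq P_g^t\},\qquad \#\{h\to g:B\subseteq S_g^{-t}\}.$$
Also keep doubly linked lists of the blocks violating (B) and (D). These are determined by the two numbers and the membership bits. By (I4), membership of a block can be read from any of its vertices. The updates cost the following.

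- A new node or arc costs $O(p)$.
- A split costs $O(k)$, since both halves inherit the old entries.
- A redirection changes no entry, since the clone has the same sets $S^\pm$ and $P^\pm$ as the original.
- When a block leaves one of $S_g^\pm,P_g^\pm$, we spend $O(1)$ on each arc into $g$.

For the last item, fix an arc. The four sets at its head only shrink during its lifetime, even across redirections. The blocks removed from any one of them are disjoint unions of classes. So the arc is visited at most $4p$ times. The block data therefore cost $O(pk+pe)$ in total.

A list of the nonempty violation lists lets us select a violated constraint in constant time. All these structures use $O(m+nk)$ words.

### 4.2 Ask

Computing the pullbacks in full would be too slow. We pay only for the discarded side, although we do not know in advance which side that is.

**Lemma 6.** Suppose one side of the cut is given as a list $Y$. Then Ask can be implemented in time $O(1+|Y|+\Delta)$, where $\Delta$ is the total volume that this call deletes from candidate sets.

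*Proof.* For each sign $s$, define a process that lists the sets $C_f^s$ along the path to the root. It stops when it obtains an empty list or has treated the root.

The first list is either $Y$ or is obtained by traversing $C_h$ and skipping the marked elements of $Y$. This takes time $O(1+|Y|+|C_h^s|)$.

Given $C_f^s$, scan the edges entering it. For each tail $x\in C_{\mathrm{par}(f)}$ encountered, count its successors in $C_f^s$. Let $t$ be the sign of the parent.

- If $s=t$, all these tails belong to the next list.
- If $s=-t$, a tail belongs to the next list exactly when its count equals the stored number $|N(x)\cap C_f|$.

No vertex is overlooked, because $C_{\mathrm{par}(f)}^s\subseteq\Diamond C_f^s$. This step takes time $O(\mathrm{vol}(C_f^s))$. Each process has its own scratch counters, which it resets using the list of touched entries.

Run the two processes in lockstep, alternating elementary steps and leaving the stored sets unchanged, until one produces an empty list. The process for the answer $\sigma$ never does so. The process for $-\sigma$ does so at the root at the latest. This identifies $\sigma$.

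Once $C_f^{-\sigma}$ is empty, all its further pullbacks are empty. The lists produced by the process for $-\sigma$ are therefore exactly the sets to be deleted. That process takes $O(1+|Y|+\Delta)$ steps. The same bound covers the other process, the cleanup and the deletions. ∎

From now on, $\Delta$ is charged to those deletions, and we account only for $O(1+|Y|)$ per call.

### 4.3 Split and repairs (A)–(C)

**Lemma 7.** Suppose one side of the cut of $B$ is given as a list $Y$. Then Split takes time $O(k+|Y|)$, apart from work charged to deletions and the maintenance counted in Section 4.1.

*Proof.* Step 1 and the Ask in step 2 cost $O(1+|Y|)$. Step 2 deletes $B^{-\sigma}$ from $B_g$, so we may spend a further $O(\mathrm{vol}(B^{-\sigma}))$.

Scan the edges entering $B^{-\sigma}$, and use the updated counters for $B_g=B^\sigma$, to list
$$D=\{x\in\Diamond B^{-\sigma}:\ x\in V_{-\sigma}\ \text{ or }\ N(x)\cap B^\sigma=\emptyset\}.$$
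For every arc $h\to g$, the $(-\sigma)$-side of the pullback to $C_h$ is $C_h\cap D$. This follows from the definition of the pullback and from $C_h\subseteq\Diamond B$.

Distribute $D$ into buckets according to the blocks of $\pi$. When the arc $h\to g$ is processed, obtain $C_h\cap D$ by filtering the bucket of $B_h$. Different tails occupy different blocks, so each bucket is read at most once. There are at most $k$ arcs into $g$. Hence step 3 costs $O(k+|D|)$, and $|D|\le\mathrm{vol}(B^{-\sigma})$. ∎

In a repair of (A) or (C), copy the list $X$ of violating vertices and group it by blocks, in time $O(|X|)$. Each necessary Split receives $Y=X\cap B$. All of $X$ is then deleted from the set under repair, which pays for the terms $|Y|$. The terms $O(k)$ sum to $O(pk)$ over the whole run.

A repair of (B) just deletes the listed blocks and is charged to that deletion.

### 4.4 Repair (D)

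The test $\mathrm{vol}(Z)\le|\pi|$ takes time $O(\min\{\mathrm{vol}(Z),|\pi|\})$: sum over the vertices of $Z$ and stop as soon as the sum exceeds $|\pi|$. The walk in step 2 takes time $O(|\pi|)$, excluding probes.

If the repair adds an arc, charge these costs to that arc. This contributes $O(pe)$ in total. Otherwise, all of $Z$ is deleted from $W_h$, and the walk occurred only if $|\pi|<\mathrm{vol}(Z)$. In that case, charge these costs to the deletion.

To probe $A$, we must list $C_h\cap\Diamond A$. Scanning the edges entering $A$ does this in time $O(\mathrm{vol}(A))$. If $A$ is an occupied block $B_g$, we can also do it in time $O(|C_h|)$ using the counters for $B_g$. In that case, run both methods in lockstep and use whichever finishes first. The listing time also covers the term $O(1+|Y|)$ of Lemma 6.

There are four kinds of probe.

1. **A miss.** The cost $O(\mathrm{vol}(A))$ is charged to the deletion of $A$ from $W_h$.
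2. **A hit in step 1.** The cost is $O(p)$, and this repair adds an arc. The total is $O(pe)$.
3. **A hit in step 2 on an unoccupied block.** The cost is $O(m)$, and a node is created. The total is $O(mk)$.
4. **A hit in step 2 on an occupied block.** The cost is $O(|C_h|)$, measured before the probe.

In the fourth case, the vertices that the probe deletes from $C_h$ pay for themselves. To count the survivors, suppose that the probe creates the $j$-th arc out of $h$. By (I3), every survivor has successors in $j$ different blocks. So, for a fixed node $h$, the total number of survivors over all such probes is at most
$$\sum_{j\ge1}\big|\{x:|N(x)|\ge j\}\big|=|E|.$$
This contributes $O(mk)$ over all nodes.

Adding all contributions gives $O(mk+pk+pe)=O(mk+pe)$. Together with Lemma 5, this proves Theorem 2. ∎

## 5. Proof of Theorem 1

**Encoding.** Given $\mathcal T$, construct a signed graph $G(\mathcal T)$ with:

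- a root of sign $-$, with a label reserved for roots, and edges to the initial states;
- a vertex of sign $+$ for each state $q$, labelled $o(q)$;
- a vertex $(q,u)$ of sign $-$ for each enabled pair, with an edge from $q$ and edges to $\mathrm{Post}(q,u)$.

All pair vertices share one further reserved label. The graph has size $m=O(|\mathcal T|)$.

Restricting a simulation between two such graphs to states gives a relation satisfying (ii) and (iii). Conversely, a relation satisfying (ii) and (iii) extends to a simulation. To extend it, relate $(q,u)$ to $(q',u')$ whenever every state in $\mathrm{Post}(q',u')$ is related to a state in $\mathrm{Post}(q,u)$. Condition (i) is exactly condition (1) at the roots. Thus $\mathcal T\preceq\mathcal T'$ if and only if $r\le r'$.

**Decoding.** Let $K$ be the core of $G(\mathcal T)$. Define a system $\mathcal T_K$ whose states are the state vertices of $K$ and whose actions are the pair vertices of $K$. Its initial states are the successors of the root. It has a transition $(c,a,c')$ for each path $c\to a\to c'$ from a state vertex $c$.

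Every pair vertex of $K$ has a successor. Hence $G(\mathcal T_K)$ is $K$ with each pair vertex copied once per predecessor. Each copy is equivalent to its original, so $\mathcal T_K$ is equivalent to $\mathcal T$.

**Minimality.** Existence and uniqueness of the minimum are the result of [11]. We verify directly that $\mathcal T_K$ is that minimum.

Let $\mathcal T'$ be equivalent to $\mathcal T$, and identify the core of $G(\mathcal T')$ with $K$. By (2), we can make the following choices in $\mathcal T'$:

- for each state vertex $c$ of $K$, a state $q_c$ in class $c$, initial if $c$ is initial;
- for each edge $c\to a$, an action $u_{c,a}$ such that $(q_c,u_{c,a})$ is in class $a$;
- for each path $c\to a\to c'$, a $u_{c,a}$-transition from $q_c$ into class $c'$.

These choices inject the states, initial states and transitions of $\mathcal T_K$ into those of $\mathcal T'$. So $\mathcal T_K$ minimizes all three counts simultaneously.

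If the counts are equal, the injections are bijections. The transition chosen for $(c,a,c')$ must then end in $q_{c'}$. So $\mathcal T'$ is $\mathcal T_K$ up to renaming the states and the actions at each state. Thus $\mathcal T_K=\mathcal T_{\min}$.

**Cost.** Every edge of $K$ either leaves the root or is one of the two edges of a path defining a transition. Therefore $e\le2|\mathcal T_{\min}|$. Also $k\le e+1$ and $p\le m$. Hence
$$mk+pe=O(|\mathcal T|\cdot|\mathcal T_{\min}|).$$
Writing out $\mathcal T_{\min}$ takes time $O(|\mathcal T_{\min}|)=O(m)$. Finally, the sets $S_h^\pm$ of the state nodes are the largest alternating simulation relations in the two directions. ∎

## 6. Consequences

**Corollary 8.** Given $\mathcal T$ and $b\ge1$, one can in time $O(b|\mathcal T|)$ either find an equivalent system of size at most $b$ or report that none exists.

*Proof.* Run the algorithm for a sufficiently large constant times $b|\mathcal T|$ steps. If it has not finished, then $|\mathcal T_{\min}|>b$. Otherwise, inspect the output. ∎

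**Corollary 9.** Whether $\mathcal T\preceq\mathcal T'$ can be decided in time
$$O\big((|\mathcal T|+|\mathcal T'|)\cdot\min\{|\mathcal T_{\min}|,|\mathcal T'_{\min}|\}\big).$$

*Proof.* Two signed graphs of sizes $m_1$ and $m_2$ can be compared in time $O(m_1m_2)$ by the method of [6]. Indeed, condition (1) defines a safety game on pairs of vertices with $O(m_1m_2)$ moves, and safety games are solvable in linear time.

Run two procedures in lockstep. One minimizes $\mathcal T$ and compares the result with $\mathcal T'$. The other minimizes $\mathcal T'$ and compares $\mathcal T$ with the result. Stop when either finishes. ∎

This bound is never worse than the direct bound $O(|\mathcal T||\mathcal T'|)$. It is linear whenever one of the two systems is equivalent to a system of bounded size.

The last consequence extends the Ranzato–Tapparo time bound [16] from ordinary to alternating simulation.

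**Corollary 10.** All classes of a signed graph, and the order between them, can be computed in time $O(pm)$.

*Proof.* Whenever all constraints hold but some block is unoccupied, create a fresh parentless node on that block, with any one of its vertices as the candidate set. Then resume the main loop. Ask now reads its answer at the singleton root of the relevant parent tree, and the invariants are preserved as before.

There are at most $p$ nodes. By (I3), the outdegree of a node is at most that of any of its candidates, so there are at most $m$ arcs. Section 4 uses $k$ and $e$ only as bounds on the numbers of nodes and arcs. The running time is therefore $O(pm)$.

At termination, every block is occupied. The simulation argument in Lemma 5 shows that each $B_h$ is a class and that $S_h^+$ is its up-set. ∎
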